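\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RG}{\texttt{RGMIS}}

\title{An Encoding Proof of the Average-case Bound for\\
Recursive Randomized Greedy MIS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short counting proof of the average-case bound of Yoshida, Yamamoto,
and Ito (2009) for the recursive randomized greedy maximal independent set (MIS)
algorithm. We prove it in the sharp form that Dalirrooyfard, Makarychev, and
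Mitrovi\'c (2026) obtained with a supermartingale: summed over all starting
vertices, the expected number of calls along any directed edge is at most $1/2$.

The proof encodes a permutation of the $n$ vertices, together with a call along
the given edge, as an arrangement of the other $n-2$ vertices and two identical
blanks. One left-to-right scan undoes the encoding, and there are only $n!/2$
arrangements.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges. A \emph{maximal
independent set} (MIS) of $G$ is a set of pairwise non-adjacent vertices in which
every other vertex has a neighbor. The \emph{randomized greedy MIS} algorithm
(Algorithm~\ref{alg:greedy}) finds one by going through the vertices in a random
order $\pi$ and keeping every vertex it can. We call $\pi(v)$ the \emph{rank}
of~$v$.

\begin{algorithm}[h]
\begin{algorithmic}[1]
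\State Draw a uniformly random bijection $\pi:V\to\{1,\dots,n\}$ and set
       $I\gets\emptyset$.
\For{each vertex $v$, by increasing rank}
  \State Add $v$ to $I$ if $v$ has no neighbor in $I$.
\EndFor
\State \Return $I$
\end{algorithmic}
\caption{Randomized greedy MIS.}\label{alg:greedy}
\end{algorithm}

Nguyen and Onak~\cite{NO08} observed that one can decide whether $v\in I$ without
building $I$, by recursing on the neighbors of $v$ of smaller rank. For maximum
degree $\Delta$, they bounded the expected number of calls by $2^{O(\Delta)}$.
They also suggested a pruning rule: try these neighbors by increasing rank, and
stop as soon as one turns out to be in $I$. The result is
Algorithm~\ref{alg:recursive}. It stores no answers, so repeated calls are
executed, and counted, again.

\begin{algorithm}[h]
\begin{algorithmic}[1]
\Statex \textbf{function} $\RG(v,\pi)$
\For{each neighbor $w$ of $v$ with $\pi(w)<\pi(v)$, by increasing rank}
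  \If{$\RG(w,\pi)=\textsc{true}$} \Return \textsc{false} \EndIf
\EndFor
\State \Return \textsc{true}
\end{algorithmic}
\caption{The recursive membership test, with pruning.}\label{alg:recursive}
\end{algorithm}

Yoshida, Yamamoto, and Ito~\cite{YYI09} proved that, from a random starting
vertex, Algorithm~\ref{alg:recursive} makes at most $m/n$ recursive calls in
expectation. Their result and its proof underlie algorithms for vertex
cover~\cite{ORRR12}, matching~\cite{Beh21}, correlation clustering~\cite{BCMT22},
and Steiner forest~\cite{MT26}. The result is also an ingredient of the recent
$O(\log n)$ bound on the recursion depth~\cite{MS26}.

In 2026, Dalirrooyfard, Makarychev, and Mitrovi\'c~\cite{DMM26} gave a simpler
analysis, based on their work on Pruned Pivot~\cite{DMM24}. It is the simplest
earlier one that we know of. They reveal $\pi$ one vertex at a time and maintain
two evolving families, the query paths and the \emph{dangerous} paths. After
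establishing how paths enter and leave these families, they show that a weighted
sum of the two sizes is a supermartingale.

\subsection{Our contribution}

We give a simpler proof of the main theorem of~\cite{DMM26}.

\begin{theorem}\label{thm:main}
Let $\pi$ be a uniformly random permutation of the vertices of a graph $G=(V,E)$,
and run $\RG(u,\pi)$ once for each $u\in V$. For every ordered pair $(a,b)$ of
adjacent vertices, the expected total number of direct calls from $\RG(b,\pi)$ to
$\RG(a,\pi)$ in these runs is at most $1/2$.
\end{theorem}

Summing over the $2m$ ordered pairs and dividing by $n$ gives the bound
of~\cite{YYI09}.

\begin{corollary}
If $u\in V$ and $\pi$ are uniformly random and independent, then $\RG(u,\pi)$
makes at most $m/n$ recursive calls in expectation, not counting the initial call.
\end{corollary}

Our proof consists of one injective map into a set of size $n!/2$. It uses no
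dangerous paths, potential function, or conditional expectations, and it relies on
no outside result. Its only calculation is the size of that set.

Two ideas in it come from earlier work. Counting query paths by rearranging the
permutation along them goes back to Yoshida, Yamamoto, and Ito~\cite{YYI09}, and
was developed further in~\cite{Beh21,BCMT22}. As we recall it, the argument
of~\cite{YYI09} first compares the costs of consecutive ranks and then rearranges
the paths that make up the difference; our map should be regarded as a relative of
theirs. The second idea is that a vertex able to extend a query path would destroy
that path if it arrived too early. This drives the supermartingale calculation
of~\cite{DMM24,DMM26}. What we add is that a single shift by two places handles
all query paths at once, and that the second idea inverts this shift in one scan.

\section{Representing Recursive Calls by Query Paths}\label{sec:paths}

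Fix $\pi$. Let $I$ be the output of Algorithm~\ref{alg:greedy}, and let $I_t$ be
the set of vertices of $I$ of rank at most $t$. The vertex of rank $t$ belongs to
$I$ exactly when it has no neighbor in $I_{t-1}$. By induction on the rank,
$\RG(v,\pi)$ therefore returns \textsc{true} exactly when $v\in I$.

We say that $v$ \emph{queries} $w$ if $\RG(v,\pi)$ calls $\RG(w,\pi)$ directly.
The loop of Algorithm~\ref{alg:recursive} gives the following criterion.

\begin{observation}\label{obs:query}
A vertex $v$ queries $w$ if and only if $w$ is adjacent to $v$, $\pi(w)<\pi(v)$,
and no neighbor of $v$ in $I$ has rank smaller than $\pi(w)$.
\end{observation}

As in~\cite{DMM26}, a \emph{query path} of $\pi$ is a sequence $(u_1,\dots,u_k)$,
$k\ge2$, in which $u_{i+1}$ queries $u_i$ for all $i<k$. Ranks increase along a
query path, so its vertices are distinct. Each recursive call is identified by its
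call stack, and the call stacks, read from the innermost call outward, are exactly
the query paths. Hence the number of calls counted in Theorem~\ref{thm:main} is
the number of query paths with $u_1=a$ and $u_2=b$.

\section{Encoding the Query Paths}\label{sec:encoding}

Fix adjacent vertices $a$ and $b$. Let $\mathcal S$ be the set of all pairs
$(\pi,P)$ in which $P$ is a query path of $\pi$ beginning with $(a,b)$. Let
$\star$ be a blank symbol, which we treat as adjacent to nothing.

\begin{definition}[Code]\label{def:code}
Let $(\pi,P)\in\mathcal S$ with $P=(u_1,\dots,u_k)$, and put
$u_{k+1}=u_{k+2}=\star$. The \emph{code} of $(\pi,P)$ is the word obtained by
listing $V$ by increasing rank and writing $u_{i+2}$ in place of $u_i$, for all
$i\le k$ simultaneously.
\end{definition}

For example, if $P=(a,b,c,d)$, the list and its code may look as follows:
\[
\begin{array}{r|cccccccc}
\text{list} & p & \boldsymbol a & q & \boldsymbol b & \boldsymbol c & r
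            & \boldsymbol d & s\\
\text{code} & p & \boldsymbol c & q & \boldsymbol d & \star & r & \star & s
\end{array}
\]
The code does not indicate which positions were overwritten. Nevertheless, it
loses no information.

\begin{theorem}\label{thm:injective}
Distinct pairs in $\mathcal S$ have distinct codes.
\end{theorem}

Every code contains each vertex of $V\setminus\{a,b\}$ once and $\star$ twice, and
there are $n!/2$ such words. So Theorem~\ref{thm:injective} gives
$|\mathcal S|\le n!/2$. By Section~\ref{sec:paths}, the expectation in
Theorem~\ref{thm:main} equals $|\mathcal S|/n!$, and Theorem~\ref{thm:main}
follows.

\begin{algorithm}[h]
\begin{algorithmic}[1]
\State $(x,y)\gets(a,b)$ and $J\gets\emptyset$
\For{$t=1,\dots,n$}
  \If{$z_t=\star$, or $z_t$ is adjacent to $y$ and has no neighbor in $J$}
     \label{line:test}
    \State Output $x$ with a mark, and set $(x,y)\gets(y,z_t)$.
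  \Else
    \State Output $z_t$ without a mark.
  \EndIf
  \State Add the vertex just output to $J$ if it has no neighbor in $J$.
     \label{line:greedy}
\EndFor
\end{algorithmic}
\caption{Decoding a word $z_1\dots z_n$.}\label{alg:decode}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:injective}]
Run Algorithm~\ref{alg:decode} on the code of $(\pi,P)$. We show by induction on
$t$ that iteration $t$ outputs the vertex $v$ of rank $t$, and marks it exactly
when $v\in P$. This recovers both $\pi$ and $P$.

Suppose the earlier iterations were correct and have marked $u_1,\dots,u_{i-1}$.
Then $J=I_{t-1}$ by Line~\ref{line:greedy}. Also $(x,y)=(u_i,u_{i+1})$, because
the pair starts as $(u_1,u_2)$ and the symbol read when $u_j$ is marked is
$u_{j+2}$. There are two cases.

\begin{itemize}
\item \textbf{Case $v\in P$.} Here $v=x$ and $z_t=u_{i+2}$. If $z_t\ne\star$, then
$z_t$ queries $y$, whose rank exceeds $t$. By Observation~\ref{obs:query}, $z_t$
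is adjacent to $y$ and has no neighbor in $I_{t-1}$. So the test in
Line~\ref{line:test} succeeds, and $v$ is output with a mark.

\item \textbf{Case $v\notin P$.} Here $z_t=v$. If the test succeeded, $v$ would be
a neighbor of $y$ and would belong to $I$. In particular $y\neq\star$, so $y$
queries $x$. Since $\pi(v)=t<\pi(x)$, this contradicts
Observation~\ref{obs:query}. So the test fails, and $v$ is output without a mark.
\qedhere
\end{itemize}
\end{proof}

\begin{remark}[Tightness]
It is noted in~\cite{DMM26} that Theorem~\ref{thm:main} holds with equality on
triangle-free graphs. The reason here is that every one of the $n!/2$ words is
then a code. Indeed, decode any such word. The symbols that pass the test are
$u_3,\dots,u_k,\star,\star$ for some $k\ge2$. The output is an order $\pi$ of $V$
with a marked path $P=(a,b,u_3,\dots,u_k)$ of increasing ranks, and overwriting as
in Definition~\ref{def:code} gives back the word. Suppose that $u_{i+1}$ does not
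query $u_i$, so that it has a neighbor $w\in I$ with $\pi(w)<\pi(u_i)$. If $i=1$
or $\pi(w)>\pi(u_{i-1})$, then $w$ was output unmarked while $y=u_{i+1}$, although
it would have passed the test. If $\pi(w)<\pi(u_{i-1})$, then $u_{i+1}$ would have
failed the test in iteration $\pi(u_{i-1})$. So $w=u_{i-1}$, and
$u_{i-1},u_i,u_{i+1}$ form a triangle. In a triangle-free graph, therefore,
$(\pi,P)\in\mathcal S$.
\end{remark}

\end{document}
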